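# Convergence and positivity of the form factor series for the spin conductivity of the massive XXZ chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the form factor series of Göhmann, Kozlowski, Sirker and Suzuki for the zero-temperature two-point function of the spin current of the XXZ chain with anisotropy $\Delta=\cosh\gamma>1$. We prove that it converges for every $\Delta>1$, uniformly in distance and real time, and we determine the rate. The $\ell$th term is the Fourier transform of a non-negative $2\ell$-spinon density whose total weight is $\exp(-\gamma\ell^2+O(\ell))$. The proof rests on a new representation of this density as a contour integral of a single Izergin determinant. It also shows that the two hypergeometric determinants in the amplitudes coincide. For the optical conductivity defined by the series, all multi-spinon contributions are non-negative and the high-frequency tail lies between two Gaussians.

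## 1 Introduction

The spin transport of the XXZ chain

$$
H=J\sum_j\big\{\sigma^x_{j-1}\sigma^x_j+\sigma^y_{j-1}\sigma^y_j+\Delta(\sigma^z_{j-1}\sigma^z_j-1)\big\}-\frac h2\sum_j\sigma_j^z,\qquad J>0,
$$

is governed in linear response by the correlations of the current $\mathcal J_j=-2iJ(\sigma^-_{j-1}\sigma^+_j-\sigma^+_{j-1}\sigma^-_j)$. For the antiferromagnetic massive regime at zero temperature, Göhmann, Kozlowski, Sirker and Suzuki [1] expressed $\langle\mathcal J_1(t)\mathcal J_{m+1}\rangle$ as a series of $2\ell$-fold integrals with explicit integrands. Their formula builds on the thermal form factor method [2] and on results for the longitudinal correlations [3,4]. A full derivation was given in [5].

Little is known about this series beyond its first term, which was evaluated in [1]. Numerical work on it and on its longitudinal counterpart covers $\ell\le3$ [1,4]. A proof of convergence and an estimate of the truncation error were posed as problems in [1]. To our knowledge both have remained open. The integrands are complex, so even the sign of the higher terms was unknown. A proof of convergence of a form factor series in an interacting model was given by Kozlowski for the sinh-Gordon theory [6], where the scattering is diagonal.

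Here we solve both problems for all $\Delta>1$, with matching upper and lower bounds. The Gaussian decay in $\ell$ is not visible in the integrands of [1]. It arises from cancellations between the different ways of dividing $2\ell$ rapidities into particles and holes, and we carry out this sum exactly.

Several of our tools come from earlier work. The contour integrals below are of the type known from the vertex operator approach [7] and from the level-zero quantum Knizhnik–Zamolodchikov equation [8–10]. A twist was used as a regulator in [3]. The summation identity (C.1) is a version of an identity in [11]. Estimating form factor integrals by a Coulomb gas energy is the strategy of [6].

All our statements concern the series as defined in Section 2.1. Its identification with the correlation function of the chain is the result of [1,5]. That result uses the customary assumptions of the quantum transfer matrix method, and we do not reprove it.

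## 2 Two-point function of currents

### 2.1 Form factor series

Let $q=e^{-\gamma}$ and

$$
(u_1,\dots,u_r)_\infty=\prod_{j=1}^r\prod_{n\ge0}(1-u_jq^{4n}),\qquad (\!(u)\!)=\prod_{m,n\ge0}(1-uq^{4m+4n}).
$$

Further notation is collected in Appendix A. Constants, including those in $O(\cdot)$, depend only on $\gamma$. The momentum and the dressed energy are

$$
p(\lambda)=\frac\pi2+\lambda-i\ln\frac{\vartheta_4(\lambda+i\gamma/2|q^2)}{\vartheta_4(\lambda-i\gamma/2|q^2)},\qquad
\varepsilon(\lambda)=-2J\sinh\gamma\;\vartheta_3\vartheta_4\frac{\vartheta_3(\lambda|q)}{\vartheta_4(\lambda|q)},
$$

with $\vartheta_j=\vartheta_j(0|q)$. On the real line $p'=-\varepsilon/(2J\sinh\gamma)>0$. Both $\varepsilon$ and $p$ (modulo $2\pi$) change sign under $\lambda\to\lambda+i\gamma$.

Take hole rapidities $\mathcal U=\{u_j\}_{j=1}^\ell$, particle rapidities $\mathcal V=\{v_j\}_{j=1}^\ell$ and $k\in\{0,1\}$. In sums and products over $\mathcal U\ominus\mathcal V$ the elements of $\mathcal V$ have multiplicity $-1$. Set

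$$
H_j=e^{2iu_j},\quad P_j=e^{2iv_j},\quad \Sigma=-\frac{\pi k}2-\frac12\sum_{\lambda\in\mathcal U\ominus\mathcal V}\lambda,\quad s=e^{2i\Sigma}.
$$

Define a matrix $A$ by basic hypergeometric series,

$$
A_{ii}={}_{2\ell}\Phi_{2\ell-1}\!\left(\begin{matrix}q^{-2},\{q^2\frac{P_i}{P_m}\}_{m\ne i},\{\frac{P_i}{H_m}\}\\ \{\frac{P_i}{P_m}\}_{m\ne i},\{q^2\frac{P_i}{H_m}\}\end{matrix};q^4,q^4\right),
$$

$$
A_{ij}=-r_{ij}\;{}_{2\ell}\Phi_{2\ell-1}\!\left(\begin{matrix}q^6,q^2\frac{P_i}{P_j},\{q^6\frac{P_i}{P_m}\}_{m\ne i,j},\{q^4\frac{P_i}{H_m}\}\\ q^8\frac{P_i}{P_j},\{q^4\frac{P_i}{P_m}\}_{m\ne i,j},\{q^6\frac{P_i}{H_m}\}\end{matrix};q^4,q^4\right)\quad(i\neq j),
$$

$$
r_{ij}=\frac{q^2(1-q^2)^2P_i/P_j}{(1-P_i/P_j)(1-q^4P_i/P_j)}\prod_{m\ne i,j}\frac{1-q^2P_i/P_m}{1-P_i/P_m}\prod_m\frac{1-P_i/H_m}{1-q^2P_i/H_m}.
$$

A bar denotes inversion of all $H_m$ and $P_m$. Let

$$
\mathcal M_{ij}=\bar A_{ij}-S_iA_{ij},\qquad
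S_i=\frac1s\prod_m\frac{(q^4P_i/P_m,\,q^2P_m/P_i,\,q^2P_i/H_m,\,q^4H_m/P_i)_\infty}{(q^2P_i/P_m,\,q^4P_m/P_i,\,q^4P_i/H_m,\,q^2H_m/P_i)_\infty},
$$

and let $\hat{\mathcal M}$ be obtained from $\mathcal M$ by $u_j\leftrightarrow-v_j$. The amplitude is

$$
\mathcal A(\mathcal U,\mathcal V|k)=\Big(\frac{\vartheta_1'}{\vartheta_1(\Sigma|q)}\Big)^2\det\mathcal M\,\det\hat{\mathcal M}\;\Big(\det\frac1{\sin(u_i-v_j)}\Big)^2\prod_{\lambda,\mu\in\mathcal U\ominus\mathcal V}\Xi(e^{2i(\lambda-\mu)}),\tag{2.1}
$$

where $\Xi(u)=(q^4u)_\infty(\!(q^4u)\!)^2/\big((q^2u)_\infty(\!(q^2u)\!)^2\big)$. These are the definitions of [1], with the $q$-gamma and $q$-Barnes functions written as products. Their elementary prefactors cancel.

The series is $\langle\mathcal J_1(t)\mathcal J_{m+1}\rangle=\sum_{\ell\ge1}C^{(2\ell)}(m,t)$, where

$$
C^{(2\ell)}(m,t)=\sum_{k=0,1}\frac{(-1)^{mk}}{(\ell!)^2}\int\!\frac{d^\ell u\,d^\ell v}{(2\pi)^{2\ell}}\Big(\frac14\sum_{\lambda\in\mathcal U\ominus\mathcal V}\varepsilon(\lambda)\Big)^2\mathcal A\;e^{i\sum_{\lambda\in\mathcal U\ominus\mathcal V}(t\varepsilon(\lambda)-mp(\lambda))}.\tag{2.2}
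$$

The $u_j$ run over $[-\frac\pi2,\frac\pi2]-\frac{i\gamma}2+i\delta$ and the $v_j$ over $[-\frac\pi2,\frac\pi2]+\frac{i\gamma}2+i\delta'$, with small $\delta,\delta'>0$.

### 2.2 Spinon representation

We introduce spinon rapidities by $u_j=z_j$ and $v_j=z_{\ell+j}+i\gamma$, and define

$$
\mathcal N(z|k)=\sum_{I\subset\{1,\dots,2\ell\},\,|I|=\ell}\mathcal A(z_I,\,z_{I^c}+i\gamma\,|k),\qquad \mathcal E(z)=-\sum_j\varepsilon(z_j),\qquad \mathcal P(z)=\sum_jp(z_j).
$$

Our main result is the following.

**Theorem 1.** *For every $\Delta>1$ there is a constant $K\ge1$ with the following properties.*

*(i) For all $\ell\geq1$,*

$$
C^{(2\ell)}(m,t)=\sum_{k=0,1}\frac{(-1)^{mk}}{(2\ell)!}\int_{[-\frac\pi2,\frac\pi2]^{2\ell}}\frac{d^{2\ell}z}{(2\pi)^{2\ell}}\,\frac{\mathcal E^2}{16}\,\mathcal N(z|k)\,e^{-it\mathcal E-im\mathcal P},\tag{2.3}
$$

*and $0\le\mathcal N(z|k)\le(2\ell)!\,K^\ell q^{\ell^2}$ for real $z$.*

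*(ii) For all $\ell\geq1$, $m\in\mathbb Z$ and $t\in\mathbb R$,*

$$
|C^{(2\ell)}(m,t)|\le C^{(2\ell)}(0,0)\le J^2K^\ell q^{\ell^2}.
$$

*(iii) For all sufficiently large $\ell$, $\;C^{(2\ell)}(0,0)\ge J^2K^{-\ell}q^{\ell^2}$.*

The proof needs some more notation. Let $\xi_j=e^{2iz_j}$ and $X=\{\xi_j\}=x\sqcup y$, where $x_j=\xi_j=H_j$ and $y_j=\xi_{\ell+j}=P_j/q^2$. Set $\tau=(-1)^ke^{i\sum_jz_j}$, so that $s=q^\ell\tau/\prod x$. Unlabelled products run over all elements, or all pairs of elements, of the sets involved. With $\theta$ and the Vandermonde product $\mathsf V$ of Appendix A, define

$$
\Pi(u)=\frac{1-q^2}{(1-qu)(1-q/u)},\qquad d\mu(\zeta)=\frac{d\zeta}{2\pi i\zeta}\prod_{\xi\in X}\frac1{(q^3\zeta/\xi,\,q^3\xi/\zeta)_\infty},
$$

$$
T(\zeta)=\dot\theta\Big(-\frac{\prod\zeta}\tau\Big)\prod_{i<j}\zeta_j\theta(\zeta_i/\zeta_j),\qquad\dot\theta(u)=u\theta'(u),
$$

$$
\mathfrak G=\prod_{i\ne j}\mathfrak g(\xi_i/\xi_j),\qquad \mathfrak g(u)=(1-u)(q^2u)_\infty^2\,\Xi(u).
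$$

Let $\Gamma=\Gamma_{q^{-2}}-\Gamma_1+\Gamma_{q^2}$, where $\Gamma_r$ is the positively oriented circle of radius $r$. If $q<|\xi|<1/q$, this cycle encloses the points $q^{4n-1}\xi$ and excludes the points $q^{1-4n}\xi$ for $n\ge0$. We write $\Pi(\zeta|y)=\det\Pi(\zeta_i/y_j)$ and

$$
\mathcal I=\frac1{\ell!}\oint_{\Gamma^\ell}d^\ell\mu\,\frac{T(\zeta)\,\Pi(\zeta|y)}{\mathsf V(y)\prod(q\zeta-x)},\qquad
\hat{\mathcal I}=\frac1{\ell!}\oint_{\Gamma^\ell}d^\ell\mu\,\frac{T(\zeta)\,\Pi(\zeta|x)}{\mathsf V(x)\prod(qy-\zeta)}.
$$

**Lemma 1.** *We have $\det\hat{\mathcal M}=\det\mathcal M$ and $\hat{\mathcal I}=-\tau^{-1}(\prod x)\,\mathcal I$. Moreover,*

$$
\mathcal A=(-1)^\ell c_\ell\,q^{\ell^2}\tau^{2\ell}\,\mathfrak G\;\mathcal I\,\hat{\mathcal I}\prod\frac{x-q^2y}{x-y},\qquad c_\ell=4^\ell\Big(\frac{\phi_2}{\phi_4}\Big)^4\Big(\frac{\Xi(1)\phi_2^3}{\phi_4^2}\Big)^{2\ell}>0.\tag{2.4}
$$

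**Lemma 2.** *The symmetrized amplitude is*

$$
\mathcal N=\frac{(-1)^\ell c_\ell\,q^{\ell^2}\tau^{2\ell}\,\mathfrak G}{(\ell!)^2}\oint_{\Gamma^{2\ell}}d^\ell\mu(\zeta)\,d^\ell\mu(\zeta')\;T(\zeta)T(\zeta')\,\frac{\Pi(\zeta\cup\zeta'|X)}{\mathsf V(X)\prod(\zeta'-\zeta)}.\tag{2.5}
$$

*For real $z$ it satisfies $\mathcal N\ge c_\ell\,q^{2\ell^2}\mathfrak G\,|\mathcal I|^2\ge0$.*

**Lemma 3.** *For real $z$, $\;\mathcal N\le e^{O(\ell)}(2\ell)!\,q^{\ell^2}$.*

**Lemma 4.** *There is $\delta>0$ such that, for large $\ell$, $\;\mathcal N\ge e^{-O(\ell)}(2\ell)^{2\ell}q^{\ell^2}$ whenever $X$ is obtained from the $2\ell$th roots of unity by changing each argument by at most $\delta/\ell$.*

The lemmas are proved in Appendices B–E.

*Proof of Theorem 1.* The function $\mathfrak g$ is holomorphic for $|u|<q^{-2}$ and vanishes at $u=1$. Hence (2.4) shows that $\mathcal A$ is holomorphic for $|\mathrm{Im}\,z_j|<\gamma/2$. The integrand of (2.2), including the sign $(-1)^{mk}$, is invariant under $(z_j,k)\to(z_j+\pi,k+1)$. After summation over $k$ it is therefore $\pi$-periodic, and we may move all $z_j$ to the real line. Symmetrization gives (2.3).

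The bounds in (i) are Lemmas 2 and 3, and they imply (ii). The set described in Lemma 4 has volume $(2\ell)!\,(\delta/\ell)^{2\ell}$. Since $\mathcal N\ge0$ everywhere, restricting (2.3) to this set gives (iii). ∎

### 2.3 Convergence and truncation error

**Corollary 1.** *For every $\Delta>1$ the series converges absolutely and uniformly in $m\in\mathbb Z$ and $t\in\mathbb R$. As $n\to\infty$,*

$$
\sup_{m,t}\Big|\sum_{\ell\ge n}C^{(2\ell)}(m,t)\Big|=\sum_{\ell\ge n}C^{(2\ell)}(0,0)=J^2e^{-\gamma n^2+O(n)}.\tag{2.6}
$$

*The double series $\sum_{\ell,m}C^{(2\ell)}(m,t)$ converges absolutely, locally uniformly in $t\in\mathbb C$.*

*Proof.* Equation (2.6) is immediate from Theorem 1. For the last claim, note that $\mathcal N$ depends only on differences of rapidities. We may thus shift all $z_j$ in (2.3) by $-i\eta\,\mathrm{sign}(m)$, with a small fixed $\eta>0$, without changing $\mathcal N$. Since $p'>0$, there are $c,c'>0$ such that

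$$
|C^{(2\ell)}(m,t)|\le J^2q^{\ell^2}e^{O(\ell)}e^{-c\ell|m|+c'\ell J|t|}.
$$

This bound is summable over $\ell$ and $m$. ∎

The first equality in (2.6) holds for every $n$. It says that the error of a truncation is largest at $m=t=0$, so that a single static check controls all distances and times.

The longitudinal series of [4] is (2.2) with $\mathcal E^2/16$ replaced by $\sin^2\frac12(\mathcal P-\pi k)$. Positivity, the upper bound and uniform convergence therefore hold for that series as well.

## 3 Optical conductivity

Invariance of $\mathcal A$ under $u_j\leftrightarrow-v_j$ gives $\mathcal N(-z|k)=\mathcal N(z|k)$. Together with $p(-z)=\pi-p(z)$, this shows that $C^{(2\ell)}$ is even in $m$. For $\omega>0$ the zero-temperature Kubo formula of [1] then reads

$$
\mathrm{Re}\,\sigma(\omega)=\frac1{2\omega}\int dt\,e^{i\omega t}\sum_{\ell\ge1}\sum_{m\in\mathbb Z}C^{(2\ell)}(m,t).\tag{3.1}
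$$

The edges of the two-spinon band are $\omega_-=4J\sinh\gamma\,\vartheta_4^2$ and $\omega_+=4J\sinh\gamma\,\vartheta_3^2$.

**Theorem 2.** *The $\ell$th term of (3.1) is a non-negative measure supported in $[\ell\omega_-,\ell\omega_+]$. Its total mass is $Je^{-\gamma\ell^2+O(\ell)}$ as $\ell\to\infty$. Consequently, as $\Omega\to\infty$,*

$$
e^{-\gamma(\Omega/\omega_-)^2-O(\Omega/J)}\le\frac1J\int_\Omega^\infty d\omega\,\mathrm{Re}\,\sigma(\omega)\le e^{-\gamma(\Omega/\omega_+)^2+O(\Omega/J)}.\tag{3.2}
$$

*Proof.* By Corollary 1 we may sum over $m$ first. This replaces $(-1)^{mk}e^{-im\mathcal P}$ in (2.3) by $2\pi\delta_{2\pi}(\mathcal P-\pi k)$, where $\delta_{2\pi}$ is the periodic delta function. Hence $\sum_mC^{(2\ell)}(m,t)=\int e^{-i\omega t}d\nu_\ell(\omega)$ with a measure $\nu_\ell\ge0$. Its support lies in the range $[\ell\omega_-,\ell\omega_+]$ of $\mathcal E$. The $\ell$th term of (3.1) is $\pi\,d\nu_\ell(\omega)/\omega$.

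To find the mass, we average the integrand over a common shift $z_j\to z_j+\beta$ with $\beta\in[0,\pi)$. The shift leaves $\mathcal N$ unchanged and changes $\mathcal E^2$ by a bounded factor. The function $\mathcal P-\pi k$ crosses $2\pi\mathbb Z$ exactly $\ell$ times, with slope between $2\ell\min p'$ and $2\ell\max p'$. The average of $2\pi\delta_{2\pi}(\mathcal P-\pi k)$ therefore lies between $1/\max p'$ and $1/\min p'$. Thus $\nu_\ell(\mathbb R)$ and $C^{(2\ell)}(0,0)$ agree up to factors bounded independently of $\ell$, and Theorem 1 gives the mass.

Only terms with $\ell\ge\Omega/\omega_+$ contribute to (3.2), which gives the upper bound. The term with $\ell=\lceil\Omega/\omega_-\rceil$ contributes all of its mass, which gives the lower bound. ∎

Every truncation of (3.1) is thus a lower bound for the conductivity, and the first $n$ terms are exact for $\omega<(n+1)\omega_-$. Given that the series represents the correlation function, the deficit in the $f$-sum rule tabulated in [1] equals the $L^1$ error of the truncated conductivity.

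## 4 Summary and Conclusions

The form factor series for the current correlations of the massive XXZ chain converges for all $\Delta>1$. Its terms are Fourier transforms of non-negative densities, and the weight of $2\ell$ spinons is $q^{\ell^2}$ up to an exponential factor. The associated optical conductivity has a Gaussian tail.

We have not computed the constant $K$, and our estimates are not uniform as $\Delta\to1$. The exact constant in the exponent of (3.2) is also left open. Equation (C.4) expresses the amplitude through the squared norm of a vector of the kind that appears in the vertex operator approach. A comparison with the normalized form factors of [7] would be the next step towards the equivalence of particle-hole and spinon contributions conjectured in [12].

## Appendix A. Special functions

Let $\phi_2=(q^2;q^2)_\infty$, $\phi_4=(q^4;q^4)_\infty$, $\mathsf V(w)=\prod_{i<j}(w_j-w_i)$, and

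$$
\Theta(u)=(u,q^4/u)_\infty,\qquad\theta(u)=\Theta(u)\Theta(q^2u).
$$

Then $\Theta(q^4u)=\Theta(1/u)=-\Theta(u)/u$, $\;\theta(q^2u)=\theta(1/u)=-\theta(u)/u$ and $\theta(u)\theta(-u)=\Theta(u^2)$.

Let $\mathcal T_\chi$ be the $\ell$-dimensional space of holomorphic functions on $\mathbb C^\times$ with $f(q^2w)=\chi(-w)^{-\ell}f(w)$. For $f_1,\dots,f_\ell\in\mathcal T_\chi$, the determinant $\det f_j(w_i)$ is a constant multiple of

$$
T_\chi(w)=\theta\Big(\frac{\prod w}\chi\Big)\prod_{i<j}w_j\theta(w_i/w_j),
$$

see [13]. This function satisfies

$$
T_{1/\chi}(1/w)=-(-1)^{\ell(\ell-1)/2}\chi\,\big(\textstyle\prod w\big)^{-\ell}\,T_\chi(w).\tag{A.1}
$$

The Kronecker function $\mathsf k_2(u,c)=\phi_2^2\,\theta(cu)/(\theta(c)\theta(u))$ behaves as $1/(1-u)$ near $u=1$. It obeys $\mathsf k_2(q^2u,c)=\mathsf k_2(u,c)/c$ and $\mathsf k_2(1/u,1/c)=-\mathsf k_2(u,c)$. Frobenius' formula [13] is

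$$
\det\mathsf k_2(u_i/v_j,c)=\phi_2^{2\ell}\,\frac{\theta(c\prod u/\prod v)}{\theta(c)}\,\frac{\prod_{i<j}(u_j/v_j)\theta(u_i/u_j)\theta(v_j/v_i)}{\prod_{i,j}\theta(u_i/v_j)}.\tag{A.2}
$$

The same formula holds for $\mathsf k_4$, defined with $\Theta$ and $\phi_4$. Comparing poles and multipliers gives

$$
\mathsf k_2(u,c)+\mathsf k_2(u,-c)=2\,\mathsf k_4(u,c^2).\tag{A.3}
$$

We also use Cauchy's formula $\det(1-u_i/v_j)^{-1}=\mathsf V(u)\mathsf V(1/v)/\prod(1-u/v)$.

Finally, with $a=q^{2n}$,

$$
\ln\Xi(u)=\sum_{n\ge1}\frac{u^n}n\frac{a(3-a^2)}{(1-a)(1+a)^2},\qquad
\ln\mathfrak g(u)=-\sum_{n\ge1}\frac{u^n}n\,g(a),\qquad g(a)=\frac{1+a^2}{(1-a)(1+a)^2}.\tag{A.4}
$$

These series give

$$
\frac{(q^2u)_\infty^2}{(u)_\infty^2\,\Xi(u/q^2)}=\mathfrak g(u),\qquad\frac1{\Xi(q^2u)}=\mathfrak g(u)\,\frac{1-q^2u}{1-u}.\tag{A.5}
$$

## Appendix B. The determinants

We prove Lemma 1 for generic real $z$. The general case follows by analytic continuation.

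### B.1 The matrix $\mathcal M$ and theta functions

Let

$$
F(w)=\prod_m\frac{(w/P_m,\,q^2w/H_m)_\infty}{(q^2w/P_m,\,w/H_m)_\infty},\qquad\kappa(u)=\frac1{1-u/q^2}-\frac1{1-u},
$$

and let $\bar F$ be obtained from $F$ by inverting all variables, including $w$. Denote by $F_i$ and $\bar F_i$ the values of $F/(1-w/P_i)$ and $\bar F/(1-P_i/w)$ at $w=P_i$. Term by term, the series of Section 2.1 are

$$
A_{ij}=-\frac1{F_i}\sum_{N\ge0}\big[F(w)\kappa(w/P_j)\big]_{w=q^{4N}P_i}.
$$

The term $N=0$ contributes $\delta_{ij}$. For $i\neq j$, the term $N$ corresponds to the summation index $N-1$ of the hypergeometric series. Since $S_i=-sF_i/\bar F_i$,

$$
-\bar F_i\mathcal M_{ij}=s\sum_{N\ge0}\big[F(w)\kappa(w/P_j)\big]_{q^{4N}P_i}+\sum_{N\ge0}\big[\bar F(w)\kappa(P_j/w)\big]_{q^{-4N}P_i}.\tag{B.1}
$$

Both sums may be extended to $N\in\mathbb Z$, because the added terms vanish.

Define

$$
D(w)=\prod_m\Theta(w/H_m)\Theta(q^2w/P_m),\qquad D^*(w)=\prod_m\Theta(w/P_m)\Theta(q^2w/H_m),
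$$

and $\Omega=sD^*/D$, $\chi=s\prod H=q^\ell\tau$. Then

$$
D(q^2w)=D^*(w)\prod(-P/w),\qquad D^*(q^2w)=D(w)\prod(-H/w),\qquad\Omega(w)\Omega(q^2w)=1,
$$

$$
sF(w)=\Omega(w)\bar F(w/q^2),\qquad F(w)F(q^2w)=R(w):=\prod_m\frac{1-w/P_m}{1-w/H_m}.
$$

Let $g_j=1/(1-w/P_j)$. For $g$ in the span of the $g_j$, and for a twist $\alpha$ close to 1, set

$$
e[g](w)=F(w)\big(g(w/q^2)-g(w)\big),\qquad E[g](w)=\sum_{N\in\mathbb Z}\alpha^{2N}e[g](q^{4N}w),
$$

$$
Y[g](w)=D(w)\big(E[g](w)+\alpha\,\Omega(w)E[g](q^2w)\big).
$$

The sum converges geometrically. Its poles are simple and lie at zeros of $D$. The relations above then show that $Y[g]\in\mathcal T_{\chi/\alpha}$. Hence

$$
\det Y[g_j](w_i)=c(\alpha)\,T_{\chi/\alpha}(w),
$$

with $c(\alpha)$ holomorphic near $\alpha=1$.

At $\alpha=1$, using $\kappa(1/u)=\kappa(q^2u)$, equation (B.1) becomes $\mathcal M_{ij}=-sY[g_j](P_i)/(D(P_i)\bar F_i)$. Put $Q=\phi_2^\ell\prod(q^4P/H,\,q^2H/P)_\infty$. Multiplying out,

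$$
\prod_iD(P_i)\bar F_i=(-1)^\ell s^{2\ell}Q\prod_{i<j}\theta(P_i/P_j)(1-P_j/P_i).
$$

Therefore

$$
\det\mathcal M=\frac{c(1)\,\theta(s)}{s^\ell\,Q\,\mathsf V(1/P)}.\tag{B.2}
$$

### B.2 Equality of the two determinants

In this subsection $\alpha=1$. The substitution $u_j\leftrightarrow-v_j$, $w\to1/w$ preserves $s$ and sends $F$ and $\bar F$ to $1/\bar F$ and $1/F$. Let $h_j=1/(1-w/H_j)$. For $h$ in the span of the $h_j$, define $E'[h]$ like $E[g]$ with $1/F$ in place of $F$, and set

$$
Y'[h](w)=-D(w)\big(\Omega(w)E'[h](w)+E'[h](q^2w)\big).
$$

Then (B.1) gives $\hat{\mathcal M}_{ij}=Y'[h_j](H_i)/(sD^*(H_i)F_i')$, where $F'_i$ is the value of $1/((1-w/H_i)F)$ at $H_i$. Here

$$
\prod_iD^*(H_i)F_i'=Q\prod_{i<j}\theta(H_i/H_j)(1-H_j/H_i).\tag{B.3}
$$

The map $g\mapsto h=Rg$ takes the span of the $g_j$ to that of the $h_j$. By Cauchy's formula its determinant is $\mathsf V(1/P)/\mathsf V(1/H)$. We have

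$$
e[g](w)=\frac{h(w/q^2)}{F(w/q^2)}-\frac{h(w)}{F(q^2w)}.
$$

Shifting the summation index in the first term, which leaves a boundary term at $w=0$, gives $E[g](w)=-E'[Rg](q^2w)-g(0)$. Thus

$$
Y'[Rg]=Y[g]+g(0)\,D\,(1+\Omega).
$$

For $g_*=1/R-s^2$ the sum $E[g_*]$ telescopes to $s\Omega-1$, so that $Y[g_*]=(s-1)D(1+\Omega)$. Hence $Y'[Rg]=Y\big[g+g(0)g_*/(s-1)\big]$. The linear map in the argument has determinant $1+g_*(0)/(s-1)=-s$. We obtain

$$
\det Y'[h_j](H_i)=-s\,c(1)\,T_\chi(H)\,\frac{\mathsf V(1/H)}{\mathsf V(1/P)}.
$$

Using (B.3) and $\theta(1/s)=-\theta(s)/s$, we find that $\det\hat{\mathcal M}$ equals (B.2).

### B.3 Contour integrals

For $W\in\mathcal T_{-\chi\alpha}$ consider

$$
I_j(W)=\oint_{q^3\Gamma}\frac{dw}{2\pi iw}\,e[g_j]\,\frac W{D^*}.
$$

The function $W/D^*$ is multiplied by $-\alpha\Omega(w)$ under $w\to q^2w$, and by $\alpha^2$ under $w\to q^4w$. The enclosed poles are $q^{4N}b$, with $N\ge0$ and $b\in\mathcal B=\{P_m,q^2H_m\}$. The function $e[g_j]$ vanishes at $q^{4N}b$ for $N<0$. So $I_j(W)$ is the sum over $\mathcal B$ of the residues of $E[g_j](W/D^*)\,dw/w$.

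This form is invariant under $w\to q^4w$, and its remaining poles modulo $q^4$ are at $q^2\mathcal B$. Since all its residues add up to zero,

$$
I_j(W)=\frac12\sum_{b\in\mathcal B}\operatorname*{res}_{w=b}\frac{W\,Y[g_j]}{DD^*}\frac{dw}w.\tag{B.4}
$$

The function $WY[g_j]/(DD^*)$ changes sign under $w\to q^2w$, and $DD^*=\prod\theta(w/H)\theta(w/P)$. Choose

$$
W_i(w)=\mathsf k_2\Big(\frac w{H_i},-\frac1{s\alpha}\Big)\prod_m\theta(w/H_m).
$$

Comparison of poles and multipliers gives

$$
\frac{Y[g_j](w)}{\prod\theta(w/P)}=\sum_n\rho_{nj}\,\mathsf k_2(w/P_n,s\alpha),\qquad\rho_{nj}=\frac{Y[g_j](P_n)}{\phi_2^2\prod_{m\ne n}\theta(P_n/P_m)}.
$$

In (B.4), the pole $P_n$ contributes $\rho_{nj}\mathsf k_2(H_i/P_n,-s\alpha)$. The pole $q^2H_i$ contributes $\sum_n\rho_{nj}\mathsf k_2(H_i/P_n,s\alpha)$. By (A.3),

$$
I_j(W_i)=\sum_n\mathsf k_4(H_i/P_n,s^2\alpha^2)\,\rho_{nj}.
$$

Take determinants. On the left use Andréief's identity and (A.2), and on the right use (A.2) for $\mathsf k_4$. The result is

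$$
\begin{aligned}
I(\alpha)&:=\frac1{\ell!}\oint\prod_i\frac{F(w_i)\,dw_i}{2\pi i\,w_iD^*(w_i)}\;T_{-\chi\alpha}(w)\det\kappa(w_i/P_j)\\
&=\frac{c(\alpha)\,\Theta(\alpha^2)\,\phi_4^{2\ell}}{s\alpha\,\phi_2^{4\ell}\prod\Theta(H/P)}\prod_{i<j}\frac{-H_iH_j}{\Theta(q^2H_i/H_j)\Theta(q^2P_i/P_j)}.
\end{aligned}\tag{B.5}
$$

In particular $I(1)=0$. Eliminating $c(1)$ from (B.2) gives

$$
\det\mathcal M=\mathcal D\,\theta(s)\,s^{\ell-1}\Big(\frac{\phi_2^3}{\phi_4^2}\Big)^\ell\prod_{i<j}\Theta\Big(\frac{q^2x_i}{x_j}\Big)\Theta\Big(\frac{q^2y_i}{y_j}\Big)\prod\frac{(x/(q^2y))_\infty}{(x/y)_\infty},\tag{B.6}
$$

where $\mathcal D=\lim_{\alpha\to1}I(\alpha)/(\Theta(\alpha^2)\mathsf V(P))$.

Now substitute $w_i=q^3\zeta_i$. Since $\kappa(qu)=-\Pi(u)$, the ratio $I(\alpha)/\mathsf V(P)$ equals $(-\tau\alpha)^\ell q^{\ell(\ell+1)/2}$ times the integral $\mathcal I$ with $T$ replaced by $T_{-\tau\alpha}$. L'Hôpital's rule gives the first of the formulas

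$$
\mathcal D=\frac{(-\tau)^\ell q^{\ell(\ell+1)/2}}{2\phi_4^2}\,\mathcal I,\qquad
\hat{\mathcal D}=-\frac{(-\tau)^\ell q^{\ell(\ell+1)/2}}{2\phi_4^2}\,\frac\tau{\prod x}\,\hat{\mathcal I}.\tag{B.7}
$$

The second belongs to $\hat{\mathcal M}$. It follows from the substitution $(x,y,\tau,\zeta)\to(1/y,1/x,1/\tau,1/\zeta)$ and (A.1). The remaining factors in (B.6) are invariant under this substitution. So B.2 gives $\hat{\mathcal D}=\mathcal D$, which is the stated relation between $\hat{\mathcal I}$ and $\mathcal I$.

Finally, insert (B.6) into (2.1), together with

$$
\Big(\frac{\vartheta_1'}{\vartheta_1(\Sigma)}\Big)^2=-\frac{4s\phi_2^4}{\theta(s)^2},\qquad
\Big(\det\frac1{\sin(u_i-v_j)}\Big)^2=(-4s^2)^\ell\,\frac{\prod_{i\ne j}(1-x_i/x_j)(1-y_i/y_j)}{\prod(1-q^2y/x)^2}.
$$

Each ordered pair within $x$ or within $y$ produces one factor $\mathfrak g$. By (A.5), each pair with $u=x_i/y_j$ produces $(u/q^2)^2\,\mathfrak g(u)\mathfrak g(1/u)\,(u-q^2)/(u-1)$. The powers of $s$ combine to $s^{-1}$, and (B.7) gives (2.4). ∎

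## Appendix C. Symmetrization and positivity

### C.1 The sum over partitions

For $|\zeta|=n$, $|\zeta'|=n'$ and $|X|=n+n'$ we claim that

$$
\sum_{X=x\sqcup y,\ |y|=n}\ \prod\frac{x-q^2y}{x-y}\;\frac{\Pi(\zeta|y)\,\Pi(\zeta'|x)}{\mathsf V(x)\mathsf V(y)\prod(q\zeta-x)\prod(qy-\zeta')}=\frac{\Pi(\zeta\cup\zeta'|X)}{\mathsf V(X)\prod(\zeta'-\zeta)}.\tag{C.1}
$$

We use induction on $n$, the case $n=0$ being trivial. Multiply the difference of the two sides by $\zeta_1^{-1}\prod_\xi(\xi-q\zeta_1)(\zeta_1-q\xi)$. The result is a polynomial in $\zeta_1$ of degree at most $2n+n'-2$. It vanishes at $\zeta_2,\dots,\zeta_n$.

At $\zeta_1=q\xi_1$, only partitions with $\xi_1\in y$ are singular. The residue of either side of (C.1) is

$$
\frac{q\xi_1}{\prod_{j>1}(\xi_j-\xi_1)\prod(\zeta'-q\xi_1)}
$$

times the same side with $\zeta_1$ and $\xi_1$ removed. By induction and symmetry, the polynomial therefore vanishes at all points $q\xi$. It has $2n+n'-1$ zeros, so it is zero.

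Since $\tau$, $\mathfrak G$, $T$ and $d\mu$ are symmetric in $X$, equations (2.4) and (C.1) give (2.5).

### C.2 The amplitude as a norm

Let $z$ be real, $[\lambda]=2i\sin\lambda$, and $\mathfrak a(\lambda)=[\lambda+\frac{i\gamma}2]$, $\mathfrak b(\lambda)=[\lambda-\frac{i\gamma}2]$, $\mathfrak c=[i\gamma]$. Let $B(\lambda)$ be the upper right entry of $L_n\cdots L_1$, where

$$
L_j=\begin{pmatrix}\mathfrak a\,\pi_j^\uparrow+\mathfrak b\,\pi_j^\downarrow&\mathfrak c\,\sigma_j^-\\ \mathfrak c\,\sigma_j^+&\mathfrak b\,\pi_j^\uparrow+\mathfrak a\,\pi_j^\downarrow\end{pmatrix}
$$

has argument $\lambda-z_j$ and $\pi_j^\uparrow,\pi_j^\downarrow$ are the spin projectors. The operators $B(\lambda)$ commute. Set $\zeta_i=e^{2i\lambda_i}$ and

$$
\mathbf B(\lambda)=\prod_{i<j}[\lambda_i-\lambda_j]\prod_i\frac{B(\lambda_i)}{\prod_j\mathfrak a(\lambda_i-z_j)\mathfrak b(\lambda_i-z_j)}.
$$

For $n$ sites and $n$ spectral parameters, Izergin's formula [14] states that

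$$
\langle\Downarrow|\mathbf B(\lambda)|\Uparrow\rangle=\frac{\Pi(\zeta|X)}{\prod_{i<j}[z_j-z_i]},\tag{C.2}
$$

where $|\Uparrow\rangle$ and $|\Downarrow\rangle$ are the fully polarized states.

On $2\ell$ sites define

$$
\mathbf F_\alpha=\frac1{\ell!}\oint_{\Gamma^\ell}d^\ell\mu\;T_{-\tau\alpha}(\zeta)\,e^{-i\ell\sum\lambda_i}\,\mathbf B(\lambda),\qquad\mathbf F=-\partial_\alpha\mathbf F_\alpha\big|_{\alpha=1},\qquad f=\mathbf F|\Uparrow\rangle.
$$

The integrand is single valued in the $\zeta_i$. Equations (2.5) and (C.2) give

$$
\mathcal N=(-1)^kc_\ell\,q^{\ell^2}\,\mathfrak G\,\tau\,\langle\Downarrow|\mathbf F\,f.\tag{C.3}
$$

By the Yang–Baxter equation, interchanging $z_j$ and $z_{j+1}$ acts on $f$ and on $\mathbf F_\alpha|\Uparrow\rangle$ by the six-vertex matrix $\check R_{j,j+1}$. This matrix commutes with the spin flip $\mathsf S=\prod_j\sigma^x_j$, and it exchanges opposite spins with a generically non-zero coefficient. Consider any vector-valued function of total spin zero with this exchange property. If its component $\uparrow^\ell\downarrow^\ell$ vanishes identically, then so do all its components, by induction on the number of exchanges.

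Split the chain into its two halves. In the component $\uparrow^\ell\downarrow^\ell$, each $B$ lowers a spin in the second half and acts on the first half by $\prod\mathfrak b$. In the component $\downarrow^\ell\uparrow^\ell$, it lowers a spin in the first half and acts on the second half by $\prod\mathfrak a$. Let $Z_x$ and $Z_y$ be the sums of the $z_j$ over the two halves. Then (C.2) gives

$$
f_{\uparrow^\ell\downarrow^\ell}=q^{\ell^2/2}e^{i\ell Z_x+i(\ell-1)Z_y}\,\mathcal I,\qquad
f_{\downarrow^\ell\uparrow^\ell}=(-1)^\ell q^{\ell^2/2}e^{i(\ell-1)Z_x+i\ell Z_y}\,\hat{\mathcal I}.
$$

By Lemma 1 these components differ by the sign $(-1)^{\ell+k+1}$. Hence $\mathsf Sf=(-1)^{\ell+k+1}f$. In the same way, $I(1)=0$ implies $\mathbf F_1|\Uparrow\rangle=0$.

The form of $L_j$ shows that $B(\lambda)^\dagger=-\mathsf SB(\lambda^*)\mathsf S$. The cycle $\Gamma$ and the measure $d\mu$ are preserved by complex conjugation combined with $\zeta\to1/\zeta^*$. With (A.1) we obtain, for real $\alpha$,

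$$
\langle\Uparrow|\mathbf F_\alpha^\dagger\,\mathsf S=(-1)^\ell\,\frac\tau\alpha\,\langle\Downarrow|\mathbf F_{1/\alpha}.
$$

Both sides vanish at $\alpha=1$. Differentiating there gives $\tau\langle\Downarrow|\mathbf F=(-1)^{\ell+1}f^\dagger\mathsf S$. Thus (C.3) becomes

$$
\mathcal N=c_\ell\,q^{\ell^2}\,\mathfrak G\,\|f\|^2.\tag{C.4}
$$

Since $\mathfrak G=\prod_{i<j}|\mathfrak g(\xi_i/\xi_j)|^2$ and $\|f\|^2\ge|f_{\uparrow^\ell\downarrow^\ell}|^2=q^{\ell^2}|\mathcal I|^2$, Lemma 2 follows. ∎

## Appendix D. The upper bound

### D.1 Reduction to Cauchy determinants

For $n$ points $y_j$ on the unit circle and $0<|\zeta_i|\le q$ we have

$$
|\Pi(\zeta|y)|\le\Big|\det\frac1{1-\zeta_i/(qy_j)}\Big|.\tag{D.1}
$$

Indeed, for $|\zeta_i|=q$ the weight $\mathfrak b$ is imaginary, $\mathfrak c$ is real, and $|\mathfrak a|^2=|\mathfrak b|^2+|\mathfrak c|^2$. So $L_j/\mathfrak a$ is unitary and $\|B\|\le\prod|\mathfrak a|$. With (C.2) and Cauchy's formula this is (D.1). The ratio of the two determinants is holomorphic on the closed polydisc $|\zeta_i|\le q$, so the maximum principle extends the inequality to its interior. Because $\Pi(1/u)=\Pi(u)$, the inverted inequality holds for $|\zeta_i|\ge1/q$.

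The integrand of (2.5) is regular at $\zeta_i=\zeta'_j$. We may therefore multiply the radii of the $\zeta'$ circles by $\rho=q^{1/(2\ell)}$. Choose one of the three circles for each variable, which can be done in $3^{2\ell}$ ways. Write

$$
\zeta_i=q^{2e_i}\hat\zeta_i,\qquad\zeta'_i=\rho\,q^{2e'_i}\hat\zeta'_i,\qquad e_i,e_i'\in\{0,\pm1\},\qquad|\hat\zeta_i|=|\hat\zeta_i'|=1.
$$

In the rows of $\Pi(\zeta\cup\zeta'|X)$ with level $e=0$, we split

$$
\Pi(u)=\frac1{1-qu}+\frac{q/u}{1-q/u}.
$$

The rows then form four blocks $\beta$: one for each of the levels $\pm1$ and two for level $0$. Laplace expansion distributes $X$ into four corresponding sets $X^\beta$. Altogether there are $e^{O(\ell)}$ terms.

By (D.1), the minor of each block is bounded by a Cauchy determinant. Let $\hat\zeta^\beta$ be the phases in block $\beta$, taken from both $\zeta$ and $\zeta'$, and let $M_\beta$ be their number. Apart from factors $\rho$, which we treat below, the bound is

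$$
q^{M_\beta(M_\beta-1)/2}\,\frac{|\mathsf V(\hat\zeta^\beta)\mathsf V(X^\beta)|}{\prod|1-q\hat\zeta^\beta/X^\beta|}.\tag{D.2}
$$

### D.2 Powers of $q$

Let $n_\pm$ and $n'_\pm$ count the $\zeta_i$ and $\zeta'_i$ of level $\pm1$. The quasi-periodicity of $T_{-\tau\alpha}$ and Cauchy's estimate in $\alpha$ give

$$
|T(\zeta)|\le e^{O(\ell)}q^{-2\ell n_-}\prod_{i<j}|\theta(\hat\zeta_i/\hat\zeta_j)|,
$$

and likewise for $\zeta'$. Extracting the larger modulus from each factor of $1/\prod|\zeta'-\zeta|$ produces $e^{O(\ell)}q^{2\ell(n_-+n'_-)-2n_+n'_+-2n_-n'_-}$. Together with (D.2), the total exponent of $q$ is

$$
\frac12\sum_\beta M_\beta^2-\ell-2n_+n'_+-2n_-n_-'\ \ge\ -\ell,
$$

because $(n_\pm+n'_\pm)^2\ge4n_\pm n'_\pm$. The powers of $q$ therefore contribute at most $e^{O(\ell)}$.

### D.3 The Coulomb gas

What remains of $\mathfrak G$ times the integrand of (2.5) is a product over pairs of points on the unit circle. Its factors have the form $|1-q^j\rho^ru|^{\pm1}$, where $u$ is the ratio of the two points, $j\ge0$ and $r\in\{0,\pm1\}$. After cancelling $\mathsf V(X)$ against $\mathfrak G$, the only denominators with $j=0$ come from $\prod(\zeta'-\zeta)$, and they equal $|1-\rho u|$.

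We replace every factor by $|1-q^j\rho u|^{\pm1}$. For $j=0$ we use $|1-u|\le\rho^{-1/2}|1-\rho u|$. For $j\ge1$ the logarithm changes by $O(q^j/\ell)$. The total cost is $e^{O(\ell)}$.

Next we expand the logarithms. For each $n\ge1$ put $a=q^{2n}$ and $b=q^n$, and introduce the following sums of $n$th powers:

- $W$ over $X$, and $W^\beta$ over $X^\beta$;
- $Z_{1,e}$ and $Z_{2,e}$ over the $\hat\zeta_i$ and the $\hat\zeta_i'$ of level $e$;
- $Z^\beta$ over the phases in block $\beta$.

Let $Z_e=Z_{1,e}+Z_{2,e}$, $\;S_r=\sum_eZ_{r,e}$, $\;S=S_1+S_2$ and $U=Z_++Z_-$. By (A.4), the logarithm of the product is $\sum_n(\rho^n/n)(\mathcal Q_n+d_n)$, where

$$
\begin{aligned}
\mathcal Q_n={}&-\big(g(a)-\tfrac12\big)|W|^2+\frac{b}{1-a^2}\,\mathrm{Re}\,W^*\big(2aZ_0+(1+a^2)U\big)-\frac{1+a}{2(1-a)}\big(|S_1|^2+|S_2|^2\big)\\
&+\sum_{e,e'}a^{|e-e'|}\,\mathrm{Re}\,Z_{1,e}Z^*_{2,e'}-\frac12\sum_\beta\Big(|W^\beta-bZ^\beta|^2+(1-a)|Z^\beta|^2\Big).
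\end{aligned}
$$

The five terms come, in this order, from $\mathfrak G/\mathsf V(X)$, the measures $d\mu$, the factors $T$, $\;1/\prod(\zeta'-\zeta)$, and (D.2). The omitted self-interactions give

$$
d_n=2\ell\big(g(a)-\tfrac12\big)+\ell\,\frac{1+a}{1-a}+2\ell=4\ell+O(\ell a).
$$

Hence $\sum_n\rho^nd_n/n=4\ell\ln\ell+O(\ell)$.

It remains to show that $\mathcal Q_n\le0$. The matrix $(a^{|e-e'|})$ is positive definite, so the fourth term is at most $\frac14\sum_{e,e'} a^{|e-e'|}Z_eZ_{e'}^*$. The Cauchy–Schwarz inequality gives

$$
|S_1|^2+|S_2|^2\ge\tfrac12|S|^2,\qquad\sum_\beta|W^\beta-bZ^\beta|^2\ge\tfrac14|W-bS|^2,\qquad\sum_\beta|Z^\beta|^2\ge|Z_+|^2+|Z_-|^2+\tfrac12|Z_0|^2.
$$

Substituting $Z_0=S-U$, we find

$$
\begin{aligned}
\mathcal Q_n\le{}&-\big(g(a)-\tfrac38\big)|W|^2+\frac{b(1+8a-a^2)}{4(1-a^2)}\,\mathrm{Re}\,W^*S-\frac{2+a+a^2}{8(1-a)}|S|^2\\
&+\frac{b(1-a)}{1+a}\,\mathrm{Re}\,W^*U-\frac{1-a^2}8|U|^2-\frac{(1-a)^2}8|Z_+-Z_-|^2.
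\end{aligned}
$$

Maximizing over $S$ and $U$ yields

$$
\mathcal Q_n\le-\frac{(1-a)(5-2a+18a^2+10a^3+a^4)}{4(1+a)^3(2+a+a^2)}\,|W|^2\le0\qquad(0<a<1).
$$

Thus (2.5) is at most $e^{O(\ell)}q^{\ell^2}\ell^{4\ell}/(\ell!)^2=e^{O(\ell)}(2\ell)!\,q^{\ell^2}$, which proves Lemma 3. ∎

## Appendix E. The lower bound

Take $y$ close to the solutions of $y^\ell=1$ and $x$ close to those of $x^\ell=-1$, with arguments displaced by at most $\delta/\ell$. Then $s=\pm iq^\ell(1+O(\delta))$. Set $\epsilon=\delta+q^\ell$. For $|\eta|\le q$,

$$
\prod(1-\eta/x)=1+O(\epsilon|\eta|),\qquad\prod(1-\eta/y)=1+O(\epsilon|\eta|).\tag{E.1}
$$

The same holds with $x$ and $y$ inverted. It follows that products over pairs of factors that are holomorphic and non-zero for $|u|\le1/q$ are $e^{O(\ell)}$, and so are their inverses.

The matrices $\mathsf U=(y_i^n/\sqrt\ell)_{0\le n<\ell}$ and $(\xi_i^n/\sqrt{2\ell})_{0\le n<2\ell}$ differ from unitary Fourier matrices by $O(\delta)$ in operator norm. To see this, expand $e^{in\varphi_i}$ in powers of the displacement $\varphi_i$. In particular, for small $\delta$,

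$$
\mathfrak G=e^{O(\ell)}|\mathsf V(X)|^2\ge e^{-O(\ell)}(2\ell)^{2\ell}.\tag{E.2}
$$

We now estimate $\det\mathcal M$ from (B.1). With $\eta=w/q^2$, replace the basis $g_j$ by $\eta^n/\prod(1-\eta/y)$, $0\le n<\ell$. The determinant of the $g_j$ in this basis has modulus $|\mathsf V(y)|$. Put $n'=\ell-n$. By (E.1), the right-hand side of (B.1) becomes

$$
Z_{in}=y_i^n\Big\{s\sum_{j\ge0}(-1)^{j+1}\mu_{ij}\,q^{2jn}-\sum_{j\ge1}(-1)^j\mu'_{ij}\,\nu_i\,q^{2jn'}+r_i\Big\}.
$$

Here $\mu_{ij}$ and $\mu'_{ij}$ are $1+O(\epsilon q^{2j})$, and $\nu_i=-y_i^{-\ell}\prod(-y)=1+O(\delta)$. None of these factors depends on $n$. For $n=0$ the terms $j=2N-1$ and $j=2N$ of the first sum are taken together. The remainder $r_i$ is the term $N=0$ of the second sum in (B.1). Its modulus is $O\big(q^{2\ell}\prod_m|1-x_m/y_i|\big)=O(\ell^{O(1)}q^{2\ell})$.

If we set $\mu=\mu'=\nu=1$, $r=0$ and $s=\pm iq^\ell$, the braces become

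$$
d_n=\mp\frac{iq^\ell}{1+q^{2n}}+\frac{q^{2n'}}{1+q^{2n'}},
$$

except that the first denominator is 1 for $n=0$. The two terms are orthogonal in the complex plane, so $|d_n|\ge m_n/2$ with $m_n=\max(q^\ell,q^{2n'})$.

Divide column $n$ of $Z$ by $\sqrt\ell\,m_n$. Each error term is then $\mathsf U$ multiplied by diagonal matrices on both sides, and the sum of their norms is $O(\epsilon+\ell^{O(1)}q^\ell)$. For small $\delta$ and large $\ell$, all singular values of the rescaled matrix therefore exceed $1/4$. Hence

$$
|\det Z|\ge4^{-\ell}\ell^{\ell/2}\prod_nm_n=e^{O(\ell)}\,\ell^{\ell/2}q^{3\ell^2/4}.
$$

By (E.1),

$$
\prod_i|\bar F_i|=e^{O(\ell)}q^{2\ell^2}|\mathsf V(y)|^2\prod|1-x/y|,
$$

and (B.6) reads

$$
|\det\mathcal M|=e^{O(\ell)}\,\frac{|\mathcal D\,\theta(s)|\,q^{-\ell^2}}{\prod|1-x/y|}.
$$

Since $|\det\mathcal M|\prod_i|\bar F_i|=|\mathsf V(y)\det Z|$, we obtain

$$
|\mathcal D|=e^{O(\ell)}\,\frac{q^{-\ell^2}|\det Z|}{|\mathsf V(y)\,\theta(s)|}\ge e^{-O(\ell)}.
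$$

In the last step we used Hadamard's inequality $|\mathsf V(y)|\le\ell^{\ell/2}$ and the bound $|\theta(s)|\le e^{O(\ell)}q^{-\ell^2/4}$, which follows from quasi-periodicity.

By Lemma 2 and (B.7), $\mathcal N\ge e^{-O(\ell)}q^{\ell^2}\mathfrak G\,|\mathcal D|^2$. Together with (E.2), this proves Lemma 4. ∎
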